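\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Mod}{\operatorname{mod}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainth}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title[Sharp bounds for uniform perfectness]{Sharp bounds for the uniform perfectness of Julia sets in non-archimedean and complex dynamics}
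\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an annulus separating the Berkovich Julia set of a non-archimedean rational function $f$ of degree $d>1$ has modulus at most $-\log|\Res f|$, and that the same quantity bounds the sum of the moduli of any family of such annuli with disjoint orbits. The bound is attained for every field and degree, and we determine the functions having an extremal annulus when $d\ge3$. We also obtain the optimal bound in terms of the Lipschitz constant, and complex counterparts that are sharp up to additive constants. As an application, the Green functions of Berkovich Fatou components have an explicit H\"older exponent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $(K,|\cdot|)$ is a complete, algebraically closed, non-trivially valued non-archimedean field, with ring of integers $\cO_K$ and residue field $k$. No assumption is made on the characteristics of $K$ and $k$.

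\subsection{Berkovich projective line}
The Berkovich projective line $\sP^1$ is a compact tree containing $\bP^1=\bP^1(K)$ among its ends. The subtree $\sH^1=\sP^1\setminus\bP^1$ carries the $\PGL(2,K)$-invariant hyperbolic metric $\rho$. If $\zeta(r)$ denotes the point given by the disk $\{|z|\le r\}$, then $\rho(\zeta(r),\zeta(r'))=|\log(r/r')|$. The Gauss point is $\cS_g=\zeta(1)$. We write $[x,y]$ for the segment joining $x,y\in\sP^1$, and $\chi$ for the chordal metric on $\bP^1$, normalized to have diameter $1$.

A direction $v$ at $x\in\sH^1$ corresponds to a component $U_v$ of $\sP^1\setminus\{x\}$, called an open disk. The directions at $\cS_g$ are identified with the points of $\bP^1(k)$. For distinct $a,b\in\sH^1$, the \emph{annulus} $A=A(a,b)$ is the component of $\sP^1\setminus\{a,b\}$ containing the open segment $(a,b)$. This segment is its \emph{skeleton}, and $\Mod A:=\rho(a,b)$ is its modulus. The two components $D_a\ni a$ and $D_b\ni b$ of $\sP^1\setminus A$ are its \emph{sides}.

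\subsection{Uniformly perfect subsets in $\sP^1$}
An annulus \emph{separates} $E\subset\sP^1$ if it is disjoint from $E$ and both its sides meet $E$. With $\sup\emptyset=0$, put
\[
 c(E):=\sup\{\Mod A: A\text{ separates }E\}.
\]

\begin{definition}[Okuyama \cite{Oku}]
A non-empty compact set $E\subset\sP^1$ without isolated points is \emph{uniformly perfect} if $c(E)<+\infty$.
\end{definition}

The number $c(E)$ controls the potential theory of $E$. In Section \ref{sec:holder} we show that the Green functions of $E$ are H\"older continuous at classical boundary points with the exponent $(\log2)/c(E)$, and that this exponent is optimal (Theorem \ref{th:holder}).

\subsection{Non-archimedean dynamics and the principal results}
Let $f\in K(z)$ have degree $d>1$, and let $\sJ(f)$ and $\sF(f)$ be its Berkovich Julia and Fatou sets. If $f$ has a potentially good reduction, then $\sJ(f)$ is a singleton. Otherwise $\sJ(f)$ has no isolated points, and Okuyama \cite[Theorem 1]{Oku} proved that it is uniformly perfect. His proof argues by contradiction from a Montel-type theorem, and gives no value for $c(\sJ(f))$.

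Write $f=F_0/F_1$ with homogeneous forms of degree $d$ whose largest coefficient has absolute value $1$, and set $|\Res f|:=|\Res(F_0,F_1)|\in(0,1]$. Reducing $F_0,F_1$ to $k$ and cancelling their greatest common divisor gives the \emph{reduction} $\tilde f$. The zeros of that divisor in $\bP^1(k)$ are the \emph{holes} of $f$. We say that sets $A_1,\dots,A_N$ have \emph{disjoint orbits} if $f^m(A_i)\cap f^n(A_j)=\emptyset$ for all $i\ne j$ and $m,n\ge0$.

Our first principal result gives the optimal bound, and gives it for all orbits together.

\begin{mainth}\label{th:res}
Let $f\in K(z)$ have degree $d>1$. If annuli $A_1,\dots,A_N$ separate $\sJ(f)$ and have disjoint orbits, then
\begin{equation}\label{eq:sum}
 \sum_{i=1}^N\Mod A_i\le\sum_{y\in f^{-1}(\cS_g)}(\deg_yf)\,\rho(\cS_g,y)\le-\log|\Res f|.
\end{equation}
In particular,
\begin{equation}\label{eq:main}
 c(\sJ(f))\le-\log|\Res f|.
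\end{equation}
For every $K$ and every $d>1$, equality holds in \eqref{eq:main} for some $f$ with $|\Res f|<1$. If $d\ge3$ and $|\Res f|<1$, then equality holds in \eqref{eq:main} if and only if $\deg\tilde f=d-1$ and the unique hole of $f$ is not periodic under $\tilde f$.
\end{mainth}

Since moduli are invariant under conjugation, $-\log|\Res f|$ may be replaced in the upper bounds by its minimum over the conjugacy class of $f$, the minimal resultant studied by Rumely \cite{Rum}.

Our second principal result concerns the Lipschitz constant $\Lip f$ of $f$ on $(\bP^1,\chi)$. Here the optimal coefficient depends on the degree.

\begin{mainth}\label{th:lip}
Every $f\in K(z)$ of degree $d>1$ satisfies
\[
 c(\sJ(f))\le\max\Bigl\{2,\,3-\frac4d\Bigr\}\cdot\log\Lip f.
\]
For every $K$ and every $d>1$, equality holds for some $f$ with $\Lip f>1$.
\end{mainth}

Over $\bC$, the uniform perfectness of the Julia set $J(f)$ is due to Eremenko \cite{Ere}, Hinkkanen \cite{Hin}, and Ma\~n\'e--da Rocha \cite{MR}. Stankewitz \cite{Sta} extended it to semigroups with uniformly Lipschitz generators. Sugawa \cite{Sug} gave an explicit bound through the hyperbolic geometry of the Fatou set, and made it concrete for quadratic polynomials. Our third result is a bound by the resultant for all rational functions. We define $|\Res f|$ and $\Lip f$ as above. An annulus is now any domain conformal to some $\{1<|z|<R\}$, and its modulus is $\log R$.

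\begin{mainth}\label{th:complex}
There are an absolute constant $C$ and constants $C_d$ depending only on $d$ with the following property. Let $f\in\bC(z)$ have degree $d>1$. If annuli $A_1,\dots,A_N$ separate $J(f)$ and lie in Fatou components having disjoint orbits, then
\[
 \sum_{i=1}^N\Mod A_i\le-\log|\Res f|+C_d
 \quad\text{and}\quad
 \max_i\Mod A_i\le2\log\Lip f+C.
\]
For each $d$, both bounds are attained up to additive constants along families in which the moduli tend to $+\infty$.
\end{mainth}

For instance, the moduli of the Herman rings of $f$, one from each cycle, add up to at most $-\log|\Res f|+C_d$.

As in \cite{Ere,MR,Oku}, we push a separating annulus forward until one of its sides is about to have a large image. The new point is that, at this moment, the annulus can be located relative to the finite tree spanned by $\cS_g$ and $f^{-1}(\cS_g)$, and the resultant measures that tree. Theorems \ref{th:res} and \ref{th:lip} are proved in Section \ref{sec:proof}, independently of \cite[Theorem 1]{Oku}, and Theorem \ref{th:complex} in Section \ref{sec:complex}.

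\section{Background}\label{sec:background}

\subsection{Mapping properties}
Let $f\in K(z)$ have degree $d>1$. We use the following standard facts; see \cite[Chapters 9 and 10]{BR} and \cite{Ben}.

\begin{enumerate}
\item[(F1)] The map $f$ is continuous and open on $\sP^1$, and the local degrees $\deg_yf$ add up to $d$ on each fiber. A segment in $\sH^1$ splits into finitely many subsegments, on each of which $f$ multiplies $\rho$ by an integer, namely the local degree at the interior points. If $m_v$ is this factor in the direction $v$ at $y$, and $f_*$ is the tangent map, then $\sum_{f_*v=w}m_v=\deg_yf$ for every direction $w$ at $f(y)$.
\item[(F2)] Either $f(U_v)=\sP^1$, or $f$ maps $U_v$ onto $U_{f_*v}$ with degree $m_v$.
\item[(F3)] The point $\cS_g$ is fixed if and only if $\tilde f$ is non-constant. In that case $\deg_{\cS_g}f=\deg\tilde f$, the tangent map is $\tilde f$, and $f(U_w)=U_{\tilde f(w)}$ whenever $w$ is not a hole.
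\item[(F4)] The set $\sJ(f)=\sJ(f^n)$ is compact and totally invariant. It contains every fixed point in $\sH^1$ of local degree $>1$. An open set whose forward orbit omits a point of $\sH^1$ lies in $\sF(f)$.
\item[(F5)] If an open set $U$ meets $\sJ(f)$ and $j\in\sJ(f)$, then $j\in f^n(U)$ for all large $n$. Indeed, $d^{-n}(f^n)^*\delta_j$ converges weakly to a measure with support $\sJ(f)$ \cite[Th\'eor\`eme A]{FRL}.
\end{enumerate}
Fibers will be listed with multiplicity.

\begin{lemma}\label{lem:match}
For $x,p\in\sH^1$, the preimages $y_1,\dots,y_d$ of $x$ and $p_1,\dots,p_d$ of $p$ can be numbered so that $\rho(y_i,p_i)\le\rho(x,p)$ for every $i$.
\end{lemma}

\begin{proof}
Such numberings can be composed along a subdivision of $[x,p]$. By compactness, it therefore suffices to treat $p$ close to $x$ on a given segment, with initial direction $w$. For each $y\in f^{-1}(x)$ and each direction $v$ at $y$ with $f_*v=w$, (F1) gives a preimage of $p$ in $U_v$, of local degree $m_v$ and at distance $\rho(x,p)/m_v$ from $y$. These preimages are distinct, and the degrees of those attached to $y$ add up to $\deg_yf$.
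\end{proof}

\subsection{The gaps of a perfect set}\label{sec:gaps}
Let $E\subset\sP^1$ be non-empty, compact, and without isolated points. Its convex hull $\Gamma=\bigcup_{j,j'\in E}[j,j']$ is a closed subtree. A \emph{vertex} is a point of $E$ or a branch point of $\Gamma$. An annulus separates $E$ exactly when its skeleton lies in $\Gamma$ and contains no vertex.

If distinct branch points converge along a segment, then points of $E$ branching off at them converge to the same limit, which thus belongs to $E$. Hence $\Gamma$ minus its vertices is a disjoint union of open segments joining vertices. Their endpoints have type II or III, since an endpoint of type I or IV would be isolated in $E$. We call the annuli with these skeletons the \emph{gaps} of $E$. The gaps are pairwise disjoint, each meets $\Gamma$ only in its skeleton, and every separating annulus lies in a gap.

\subsection{The resultant and the Lipschitz constant}
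Let $y_1,\dots,y_d$ be the preimages of $\cS_g$. Rumely--Winburn \cite[Theorem 0.2]{RW} proved that
\begin{equation}\label{eq:RW}
 \log\Lip f=\max_i\rho(\cS_g,y_i).
\end{equation}
Geometric formulas for the resultant are found in \cite[\S4]{RW} and \cite{OkuGeom}. We prove the version we need. Let $(y|y')$ be the length of $[\cS_g,y]\cap[\cS_g,y']$.

\begin{lemma}\label{lem:res}
We have $-\log|\Res f|=\sum_{i,j=1}^d(y_i|y_j)$.
\end{lemma}

\begin{proof}
Put $T=\bigcup_i[\cS_g,y_i]$. All but finitely many $w\in\bP^1(k)$ have the property that $U_v\cap T=\emptyset$ for every direction $v$ at any $y_i$ with $f_*v=w$. Post-composition with $\PGL(2,\cO_K)$ changes neither side of the formula, and $k$ is infinite. So we may assume that $0$ and $\infty$ have this property, and that both $F_0$ and $F_1$ have a unit coefficient.

The disks $U_v$ with $f_*v\in\{0,\infty\}$ contain no preimage of $\cS_g$. By (F2), each contains $m_v$ zeros and no pole, or $m_v$ poles and no zero. By (F1), the zeros $\alpha_i$ and the poles $\beta_i$ can then be numbered so that $\alpha_i$ and $\beta_i$ lie in such disks attached at $y_i$. It follows that $-\log\chi(\alpha_i,\beta_j)=(\alpha_i|\beta_j)=(y_i|y_j)$. Finally, $|\Res f|=\prod_{i,j}\chi(\alpha_i,\beta_j)$ by Gauss's lemma.
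\end{proof}

\section{Proofs of Theorems \ref{th:res} and \ref{th:lip}}\label{sec:proof}

The second inequality in \eqref{eq:sum} follows by keeping the diagonal terms in Lemma \ref{lem:res}. No annulus separates a singleton, so in proving the other inequalities we assume that $\sJ:=\sJ(f)$ has no isolated points. Let $\Gamma$ be its convex hull. Gaps and separating annuli refer to $\sJ$.

\subsection{Iteration of gaps}

\begin{lemma}\label{lem:annulus}
Let $A=A(a,b)$ be a separating annulus such that $f(A)$ meets $\Gamma$. Then $f(a)\ne f(b)$, and $f(A)=A(f(a),f(b))$ is separating. For some $m\ge1$, the map $f:A\to f(A)$ has degree $m$, and $f$ maps $[a,b]$ onto $[f(a),f(b)]$ multiplying $\rho$ by $m$.
\end{lemma}

\begin{proof}
The set $f(A)$ is open and connected, misses $\sJ$, and has boundary in $\{f(a),f(b)\}$. It contains a point $q$ of some $[j,j']$ with $j,j'\in\sJ$. So it has a boundary point in each of $[j,q)$ and $(q,j']$, which proves the assertions on $f(A)$.

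Choose coordinates in the source and the target so that both annuli have the form $\{r<|z|<r'\}$. Having no zeros or poles in $A$, the function $f$ equals $\gamma z^n(1+\epsilon(z))$ there, with $\gamma\in K^*$ and $|\epsilon|<1$. Here $n\ne0$, because $|f|$ is not constant on $A$. The rest follows with $m=|n|$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $x\in\Gamma\cap\sH^1$ and $Y=f^{-1}(x)$. For every separating annulus $A$, some $f^n(A)$, $n\ge0$, is a separating annulus of modulus $\ge\Mod A$ and lies in a gap $B=A(a,b)$ satisfying one of the following.
\begin{enumerate}
\item[(a)] $[a,b]\subset[x,y]$ for some $y\in Y$.
\item[(b)] $x\in(a,b)$, and $Y$ meets both $D_a$ and $D_b$.
\item[(c)] $x\in(a,b)$, and for some $y\in Y\cap D_b$, $f$ maps a subsegment of $[b,y]$ isometrically onto $[a,x]$.
\item[(d)] $x\in(a,b)$, $Y\cap D_a=\emptyset$, and $f$ maps $B$ onto itself with degree one, interchanging $a$ and $b$.
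\end{enumerate}
\end{proposition}

\begin{proof}
By a \emph{pair} $(B,D)$ we mean a gap $B$ together with a side $D$ of $B$ not containing $x$. We orient the skeleton towards $D$, and call the pair \emph{terminal} if $D$ meets $Y$.

We claim that each non-terminal pair $(B,D)$ has a successor, that is, a pair $(B',D')$ such that $f(B)$ is a separating annulus in $B'$, the orientations correspond under $f$, and
\begin{equation}\label{eq:succ}
 f(\sJ\cap D)=\sJ\cap D'.
\end{equation}
Indeed, take a point $q$ on the skeleton of $B$, and let $v$ be the direction at $q$ towards $D$. Since $Y$ is finite, $U_v$ misses $Y$ if $q$ is close enough to $D$. By (F2), $f(U_v)=U_{f_*v}$ is then a disk omitting $x$. This disk meets $\sJ$. It does not contain $\sJ$, for otherwise it would contain $\Gamma\ni x$. Hence its boundary point $f(q)$ lies in $\Gamma$, and Lemma \ref{lem:annulus} applies to $B$. Let $B'$ be the gap containing $f(B)$, and $D'$ its side contained in $U_{f_*v}$. Then $x\notin D'$, and $\sJ\cap D'=\sJ\cap f(U_v)=f(\sJ\cap D)$. This proves the claim. Lemma \ref{lem:annulus} then also applies to every separating annulus in $B$.

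Starting from any pair $(B_0,D_0)$, a chain of successors $(B_n,D_n)$ reaches a terminal pair. For, suppose the chain is infinite, and choose $j,j'\in\sJ$ with $x\in[j,j']$. By (F5) applied to $B_0\cup D_0$, and by \eqref{eq:succ}, both $j$ and $j'$ lie in $D_n$ for large $n$. Then $x\in D_n$, a contradiction.

Now start from the gap containing $A$ and a side of it omitting $x$. We reach a terminal pair $(B,D_b)$, where $B=A(a,b)$. If $x\notin B$, then $x\in D_a$, and (a) holds. Otherwise $x\in(a,b)$, so $(B,D_a)$ is also a pair. Follow its successors
\[
 (B,D_a)=(B_0,D_0),\ \dots,\ (B_l,D_l)
\]
up to the first terminal one. If $B_l\ne B$, then $x\notin B_l$, and (a) holds for $B_l$. If $(B_l,D_l)=(B,D_a)$, then (b) holds.

It remains to treat $(B_l,D_l)=(B,D_b)$. Then $l\ge1$, so $Y\cap D_a=\emptyset$. Moduli do not decrease along the chain, so they are all equal. Thus $f$ maps $B_{l-1}=A(a',b')$ onto $B$ with degree one. Here we label the endpoints so that $b'\in D_{l-1}$, whence $f(a')=a$ and $f(b')=b$. If $B_{l-1}=B$, then $D_{l-1}=D_a$, since this pair is not terminal, and (d) holds.

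Otherwise let $y\in(a',b')$ be the preimage of $x$. The gap $B_{l-1}$ lies in a side of $B$, and this side is $D_b$ because it contains $y$. Since $x\notin B_{l-1}\cup D_{l-1}$, we have $a'\in[x,y]\cap D_b=[b,y]$. So (c) holds with the subsegment $[a',y]$.
\end{proof}

\subsection{The inequalities}
For $x\in\sH^1$ with preimages $y_1,\dots,y_d$, set
\[
 \sigma(x):=\sum_i\rho(x,y_i),\qquad r(x):=\max_i\rho(x,y_i).
\]
In view of \eqref{eq:RW}, it suffices to prove, for every $x\in\sH^1$, that
\begin{equation}\label{eq:goal}
 \sum_{i=1}^N\Mod A_i\le\sigma(x)
 \quad\text{and}\quad
 c(\sJ)\le\max\{2,3-4/d\}\,r(x).
\end{equation}

\subsubsection*{Reduction to $x\in\Gamma$}
We have $f^{-1}(\Gamma)\subset\Gamma$. Indeed, a point outside $\Gamma$ lies in an open disk missing $\sJ$. By (F2), the image is again an open disk missing $\sJ$, and hence missing $\Gamma$.

Let $x\notin\Gamma$, and let $p\in\sH^1$ be the nearest point of $\Gamma$. Number the preimages $p_i\in\Gamma$ of $p$ as in Lemma \ref{lem:match}. Since $\rho(x,p_i)=\rho(x,p)+\rho(p,p_i)$,
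\begin{equation}\label{eq:proj}
 \rho(x,y_i)\ge\rho(x,p_i)-\rho(y_i,p_i)\ge\rho(p,p_i).
\end{equation}
So $\sigma(x)\ge\sigma(p)$ and $r(x)\ge r(p)$, and we may assume $x\in\Gamma$.

\subsubsection*{An estimate in case \textup{(d)}}
In this case exactly $d-1$ of the $y_i$ lie in $D_b$. For each of them, $f([b,y_i])\supset[a,x]$. Every point of $B$ has a preimage in $B$, so the local degree is at most $d-1$ on $D_b\cap f^{-1}(B)$. Writing $\ell$ for $\rho$-length, we obtain from (F1) that
\begin{equation}\label{eq:flip}
 \ell\bigl([b,y_i]\cap f^{-1}(I)\bigr)\ge\frac{\ell(I)}{d-1}
 \quad\text{for every interval }I\subset(a,x).
\end{equation}

\subsubsection*{The first inequality in \eqref{eq:goal}}
Let $\lambda$ be the sum of the length measures on $[x,y_1],\dots,[x,y_d]$. Its total mass is $\sigma(x)$. For a separating annulus $A$, consider the open set $O(A)=\bigcup_{m,n\ge0}f^{-m}(f^n(A))$. The sets $O(A_i)$ are pairwise disjoint, so it is enough to show that $\lambda(O(A))\ge\Mod A$.

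Let $I\subset(a,b)$ be the skeleton of the annulus $f^n(A)$ in Proposition \ref{prop:key}. In cases (a) and (b), the segments $[x,y_i]$ cover $I$, so $\lambda(I)\ge\ell(I)\ge\Mod A$. In cases (c) and (d), they cover $I_b=I\cap[x,b)$. For $I_a=I\cap(a,x)$ we then have
\[
 \lambda\bigl(D_b\cap f^{-1}(I_a)\bigr)\ge\ell(I_a),
\]
directly in case (c), and by summing \eqref{eq:flip} in case (d). Since $I_b$ and $D_b$ are disjoint, $\lambda(O(A))\ge\ell(I_a)+\ell(I_b)\ge\Mod A$.

\subsubsection*{The second inequality in \eqref{eq:goal}}
In cases (a) and (c) we have $\Mod B\le\rho(x,y)\le r(x)$. In case (b) we have $\Mod B\le2r(x)$. In case (d), put $s=\rho(x,a)$ and $u=\rho(x,b)$. The preimage of $x$ in $(a,b)$ is at distance $|s-u|$ from $x$, so $s-u\le r(x)$. By \eqref{eq:flip}, also $u+s/(d-1)\le r(x)$. Therefore
\[
 \Mod B=\Bigl(1-\frac2d\Bigr)(s-u)+\Bigl(2-\frac2d\Bigr)\Bigl(u+\frac{s}{d-1}\Bigr)\le\Bigl(3-\frac4d\Bigr)r(x).
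\]
This completes the proof of \eqref{eq:goal}.

\subsection{The case of equality}
If $c(\sJ)>0$, then it is the modulus of a gap. Indeed, fix $x\in\Gamma\cap\sH^1$. Apart from at most one gap containing $x$, the gaps $B$ in Proposition \ref{prop:key} have disjoint skeletons in a tree of finite length. So one of these gaps has the largest modulus.

Let $d\ge3$ and $x=\cS_g$, and suppose that $c(\sJ)=-\log|\Res f|>0$. By \eqref{eq:goal} and Lemma \ref{lem:res}, we have $c(\sJ)=\sigma(x)$ and
\begin{equation}\label{eq:offdiag}
 (y_i|y_j)=0\quad\text{for }i\ne j.
\end{equation}
We claim that $y_i\ne x$ for exactly one index $i$. There is at least one, since $\sigma(x)>0$.

If $x\notin\Gamma$, then $c(\sJ)\le\sigma(p)\le\sigma(x)$ forces equality throughout \eqref{eq:proj}. So $y_i\in[x,p_i]$ for all $i$. These segments all leave $x$ in the same direction, and the claim follows from \eqref{eq:offdiag}.

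If $x\in\Gamma$, take $B$ in Proposition \ref{prop:key} with $\Mod B=\sigma(x)$. In cases (a) and (c), the claim follows from $\sigma(x)\le\rho(x,y)$. Case (d) contradicts \eqref{eq:offdiag}, since $d-1\ge2$. In case (b), two of the $y_i$ must be $a$ and $b$, and the other $d-2\ge1$ must equal $x$. Then $f(B)\ni x$ while $f(a)=f(b)$, contrary to Lemma \ref{lem:annulus}. This proves the claim, and so $\deg\tilde f=d-1$ by (F3).

Now let $f$ be any function with $\deg\tilde f=d-1\ge2$, and let $h$ be its hole. The point $x=\cS_g$ has one preimage $y\ne x$, which is simple and lies in $U_h$ by (F3). We have $x,y\in\sJ$ by (F4), and $-\log|\Res f|=\rho(x,y)$. Since $x\in\sJ$, only case (a) can occur in Proposition \ref{prop:key}. Hence equality holds in \eqref{eq:main} if and only if $A(x,y)\subset\sF(f)$.

The image of $A(x,y)$ is open and connected, omits $x$, and has boundary $\{x\}$. It is therefore $U_{\tilde f(h)}$. If $h$ is not periodic, the iterated images of this disk are the disks $U_{\tilde f^n(h)}$ by (F3). They omit $x$, so $A(x,y)\subset\sF(f)$. If $h$ is periodic, one of these images is $U_h\ni y$, so $A(x,y)$ meets $\sJ$. This proves the characterization in Theorem \ref{th:res}.

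\subsection{Extremal functions}
Fix $t\in K$ with $0<|t|<1$, and put $\tau=-\log|t|$. For $d\ge3$, the function
\[
 f(z)=z^{d-2}(z-1)+\frac{t}{z-1}
\]
has reduction $z^{d-2}(z-1)$, which maps the hole $1$ to the fixed point $0$. So equality holds in \eqref{eq:main}.

Next, for $d\ge2$, let
\begin{equation}\label{eq:example}
 f(z)=1+(tz)^{d-1}+\frac tz.
\end{equation}
It maps $A=\{|t|<|z|<|t|^{-1}\}$ into $\{|z-1|<1\}\subset A$, so $A\subset\sF(f)$. In the source coordinates $w=tz$ and $w=z/t$, it reduces to $1+w^{d-1}$ and $1+1/w$, respectively. Hence the preimages of $\cS_g$ are the two endpoints of $A$. By (F2), the image of each side of $A$ contains the complement of $\{|z-1|<1\}$, and thus contains $\sJ$. So $A$ is separating, and $\Mod A=2\tau=2\log\Lip f$. This gives equality in Theorem \ref{th:lip} for $d\le4$. For $d=2$ it also gives equality in \eqref{eq:main}, since then $-\log|\Res f|=2\tau$.

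Finally, for $d\ge4$, let
\[
 f(z)=\frac{z^{d-1}}{t^d(z-t^{d-2})^d},\qquad A=\{|t|^{d-2}<|z|<|t|^{2-2d}\}.
\]
For $|z|>|t|^{d-2}$ we have $|f(z)|=|t|^{-d}/|z|$. So $f$ maps $A$ onto itself and interchanges its endpoints. The local degree at $\zeta(|t|^{d-2})$ is $d$, so by (F4) both endpoints lie in $\sJ$ and $A$ is separating. The preimages of $\cS_g$ are $\zeta(|t|^{-d})$ and $\zeta(|t|^d)$, of local degrees $1$ and $d-1$. Thus $\log\Lip f=d\tau$, while $\Mod A=(3d-4)\tau$. Theorems \ref{th:res} and \ref{th:lip} are proved.\qed

\section{Proof of Theorem \ref{th:complex}}\label{sec:complex}

Let $f\in\bC(z)$ have degree $d>1$, and put $J=J(f)$. Distances and diameters refer to the chordal metric $\chi(z,w)=|Z\wedge W|$, where $Z,W\in\bC^2$ are unit vectors representing $z,w$. Put $\Delta=\diam J$. The symbol $\lesssim$ hides a positive factor depending only on $d$. We refer to \cite{Mil} for basic complex dynamics.

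The role of gaps is played by short closed geodesics, whose relation to uniform perfectness is classical (see \cite{Ere,MR,Sug}). Their lengths do not increase under $f$, so no error accumulates along an orbit.

\subsection*{(i) Pieces}
Let $A$ separate $J$, and suppose that $m=\Mod A$ exceeds a large absolute constant $m_0$. Let $\Omega$ be the forward orbit of the Fatou component containing $A$, with the hyperbolic metric of curvature $-1$ on each component. Call a primitive closed geodesic in $\Omega$ \emph{short} if its length is at most $2\pi^2/m$.

Since $J$ has no isolated points, $\Omega$ has no cusps. So every non-contractible loop of length at most $2\pi^2/m$ is freely homotopic to a power of a short geodesic. The core curve of $A$ is such a loop. By the collar lemma \cite[\S3.8]{Hub}, short geodesics are simple and pairwise disjoint, and each is the core of an annulus in $\Omega$ of modulus at least $m-2\pi$.

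A \emph{piece} is a set $P=J\cap D$, where $D$ is a Jordan domain bounded by a short geodesic. It is non-empty, and open and closed in $J$. Its complement $P^c=J\setminus P$ is also a piece. Teichm\"uller's modulus estimate \cite[Chapter III]{Ahl} says that an annulus separating $\{-1,0\}$ from $\{w,\infty\}$ has modulus at most $\log(16(|w|+1))$. Applied to the collar, it shows that
\[
 \frac{\chi(z_1,z_2)\chi(w_1,w_2)}{\chi(z_1,w_1)\chi(z_2,w_2)}=O(e^{-m})
 \quad\text{for }z_1,z_2\in P,\ w_1,w_2\in P^c.
\]
Choose $z_1,w_1$ at minimal distance, and $z_2,w_2$ as far from them, respectively, as possible. For an absolute constant $C_0$, we get
\begin{equation}\label{eq:teich}
 \diam P\cdot\diam P^c\le C_0e^{-m}\Delta\dist(P,P^c).
\end{equation}
We also note the following.
\begin{enumerate}
\item[($*$)] Two disjoint Jordan curves in the Fatou set that induce the same non-trivial partition of $J$ bound an annulus missing $J$. So they lie in one Fatou component, and are homotopic there up to orientation.
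\end{enumerate}

We claim that \emph{for every piece $P$ and every $n\ge1$, the image $f^n(P)$ is either $J$ or a piece different from $P^c$.}

Indeed, let $P=J\cap D$, with $\gamma=\partial D$ positively oriented. Suppose that $f^n(P)\ne J$, and place a point of $J\setminus f^n(P)$ at $\infty$ in the target. Then $f^n$ has no pole on $\overline D$. By the argument principle, the winding number of $f^n\circ\gamma$ about a finite point of $J$ is positive on $f^n(P)$ and zero elsewhere. So this loop is not contractible in $\Omega$. By the Schwarz--Pick lemma, it is homotopic to a positive power of an oriented short geodesic $\gamma'$. Comparing winding numbers, we see that $\gamma'$ is the positively oriented boundary of a domain $D'$ with $J\cap D'=f^n(P)$.

If $f^n(P)=P^c$, then $\gamma'=\gamma^{-1}$ by ($*$). So $f^n$ preserves the Fatou component $W$ containing $\gamma$, and sends the class of $\gamma$ to a negative power of itself. In particular, no iterated image of $\gamma$ under $f^n$ is contractible in $W$. This excludes attracting basins, parabolic basins, and Siegel disks, in which every compact set is eventually mapped into a simply connected subdomain. On a Herman ring, $f^n$ is a rotation and preserves the class of $\gamma$. The classification of periodic components leaves no other case, so the claim holds.

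\subsection*{(ii) Terminal pieces and the Lipschitz bound}
Call a piece $P$ \emph{small} if $\diam P\le\Delta/4$, and \emph{terminal} if in addition $\diam f(P)>\Delta/4$. Small pieces exist by \eqref{eq:teich}. Since $f^n(P)=J$ for large $n$, every small piece has a terminal iterated image. One of the following holds:
\begin{enumerate}
\item[($\alpha$)] some piece $P$ is terminal and $P^c$ is not small;
\item[($\beta$)] for some piece $P$, both $P$ and $P^c$ are terminal.
\end{enumerate}
To see this, note that a partition of $J$ into two sets of diameter $\le\Delta/4$ has its parts at distance $\ge\Delta/2$, and so is unique. Suppose that ($\alpha$) fails, and let $P$ be terminal. Then $P^c$ is small, and has a terminal iterated image. The complement of that image is small, so the image is $P$ or $P^c$. The claim in (i) excludes $P$, and ($\beta$) follows.

We \emph{select} $P$ in case ($\alpha$), and otherwise both $P$ and $P^c$ from ($\beta$). For a selected piece $Q$, put $r_Q=\diam Q$ and $s_Q=\dist(Q,Q^c)/2$. Use $\diam P^c>\Delta/4$ in the first case, and $\Delta\le4s_P$ in the second. Then \eqref{eq:teich} gives
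\begin{equation}\label{eq:selected}
 m\le\sum_{Q\text{ selected}}\log\frac{s_Q}{r_Q}+\log(8C_0).
\end{equation}
As $Q$ is terminal, $r_Q\Lip f\ge\Delta/4\ge s_Q/2$. Since $\Lip f\ge1$, we conclude that $m\le2\log(2\Lip f)+\log(8C_0)$. This proves the second inequality of the theorem, on taking $C\ge m_0$ large enough.

\subsection*{(iii) A normalization}
For the first inequality we may assume $\Delta\ge1/2$. Indeed, suppose $\Delta<1/2$. A unitary conjugation changes $\log|\Res f|$ by an amount bounded in terms of $d$, so we may take $0\in J$. Let $b\in J$ have maximal absolute value, so that $0<|b|<1$, and put $g(z)=f(bz)/b$. Then $J(g)$ lies in the closed unit disk and contains $0$ and $1$. In particular $\diam J(g)\ge1/2$.

Write $g=G_0/G_1$ with polynomials whose largest coefficient has absolute value $1$. Each of $G_0$ and $G_0-G_1$ has $d$ zeros, all in $J(g)$. Hence the coefficient of $z^d$ in $G_0$ or in $G_1$ has absolute value $\gtrsim1$. The pair $(b^{d+1}G_0(z/b),\,b^dG_1(z/b))$ represents $f$. Its resultant has absolute value $|b|^{d^2+d}|\Res g|$, and its largest coefficient is $\gtrsim|b|$. Therefore
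\[
 |\Res f|\lesssim|b|^{d^2-d}|\Res g|\le|\Res g|,
\]
and it suffices to treat $g$.

\subsection*{(iv) The resultant bound}
By Sullivan's no wandering domains theorem, and Shishikura's bound $2d-2$ for the number of cycles of Fatou components \cite{Shi}, we have $N\le2d-2$. So we may discard the $A_i$ of modulus at most $m_0$. Apply (ii) to the others, and list the selected pieces as $Q_1,\dots,Q_n$, where $n\le4d-4$. Write $r_l,s_l$ for their radii, choose $z_l\in Q_l$, and put
\[
 R_l=\{z:r_l<\chi(z,z_l)<s_l\}.
\]
A non-empty $R_l$ misses $J$ and separates $Q_l$ from $Q_l^c$. By ($*$), it lies in the set $\Omega$ associated with the corresponding $A_i$. Two rings coming from the same $A_i$ are disjoint by the choice of $s_l$. Hence all the $R_l$ are pairwise disjoint.

Fix a set $X\subset\bP^1(\bC)$ of $8d$ points, depending only on $d$. By Montel's theorem there is $\kappa=\kappa(d)>1$ such that a meromorphic function omitting three points of $X$ on $\{\chi(\cdot,z_0)<\kappa r\}$ maps $\{\chi(\cdot,z_0)\le r\}$ to a set of diameter at most $1/8$. But $\diam f(Q_l)>\Delta/4\ge1/8$. So $f$ omits at most two points of $X$ on each disk $V_l=\{\chi(\cdot,z_l)<\kappa r_l\}$. Consequently, two distinct values $u,v\in X$ are both taken on every $V_l$.

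Let $\alpha_1,\dots,\alpha_d$ and $\beta_1,\dots,\beta_d$ be the preimages of $u$ and $v$. Let $F=(F_0,F_1)$, and let $U,V$ be unit vectors representing $u,v$. The forms $F\wedge U$ and $F\wedge V$ have bounded coefficients, and their resultant has absolute value $\chi(u,v)^d|\Res f|$. Factoring them into linear forms gives
\begin{equation}\label{eq:product}
 |\Res f|\lesssim\prod_{i,j}\chi(\alpha_i,\beta_j).
\end{equation}

Assign to each $l$ a pair $(i,j)$ with $\alpha_i,\beta_j\in V_l$. By the triangle inequality,
\[
 \chi(\alpha_i,\beta_j)<2\kappa r_l
 \quad\text{and}\quad
 \{z:2\kappa r_l<\chi(z,\alpha_i)<s_l/2\}\subset R_l.
\]
Thus, as $l$ runs over the indices assigned to one pair $(i,j)$, the possibly empty intervals $(2\kappa r_l,s_l/2)$ are disjoint and lie in $(\chi(\alpha_i,\beta_j),1)$. Comparing logarithmic lengths and summing over $(i,j)$, we obtain
\[
 \sum_{l=1}^n\log\frac{s_l}{4\kappa r_l}\le-\sum_{i,j}\log\chi(\alpha_i,\beta_j).
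\]
Together with \eqref{eq:selected} and \eqref{eq:product}, this proves the first inequality.

\subsection*{(v) Sharpness}
Let $t\in\bC^*$ tend to $0$. The function \eqref{eq:example} maps $A=\{10|t|<|z|<1/(10|t|)\}$ into $\{|z-1|<1/5\}\Subset A$, so $A$ lies in an attracting basin. Neither the fixed point $\infty$ nor its preimage $0$ lies in that basin. Hence $A$ separates $J$, and $\Mod A=-2\log|t|-\log100$. Direct differentiation gives $\Lip f\lesssim1/|t|$, and $|\Res f|=|t|^2$ when $d=2$.

For $d\ge3$, the function $f(z)=z^{d-1}+t/(z-1/2)$ has $|\Res f|=|t|$. It maps both $\{|z|<0.45\}$ and $A=\{100|t|<|z-1/2|<1/10\}$ into $\{|z|<0.4\}$. Since $f(1/2)=f(\infty)=\infty$, the annulus $A$ separates $J$ as before, and $\Mod A=-\log|t|-\log1000$.\qed

\section{An explicit H\"older exponent}\label{sec:holder}

We return to $K$. Let $E\subset\sP^1$ be uniformly perfect, let $o\in\sP^1\setminus E$, and let $D$ be the component of $\sP^1\setminus E$ containing $o$. Let $\nu$ be the equilibrium measure of $E$ with respect to $o$, and $G=G_{o,E}\ge0$ the Green function; see \cite[Chapter 6]{BR} and \cite[\S5]{Oku}. By its definition as a potential, $G$ has slope $-\nu(U_v)$ in every direction $v$ with $o\notin U_v$.

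For $a\in\bP^1$, let $\sB_\#(a,\delta)$ be the closure in $\sP^1$ of $\{z\in\bP^1:\chi(z,a)\le\delta\}$. By \cite[Theorems 3 and 4]{Oku}, $E$ has positive capacity, and for some $\alpha>0$ we have $G=O(\delta^\alpha)$ on $\sB_\#(a,\delta)$, uniformly in $a\in(\partial D)\cap\bP^1$. With Frostman's theorem, this shows that $G$ vanishes and is continuous at every point of $E$. Starting from this regularity, we determine the best exponent.

\begin{mainth}\label{th:holder}
If $c=c(E)>0$, then there are $C,\delta_0>0$ such that
\[
 \sup_{\sB_\#(a,\delta)}G\le C\delta^{(\log2)/c}
 \quad\text{for all }a\in(\partial D)\cap\bP^1\text{ and }0<\delta<\delta_0.
\]
For every positive $c\in\log|K^*|$, there is a set $E$ with $c(E)=c$ for which no larger exponent is valid.
\end{mainth}

If $c(E)=0$, then $E$ is connected and $D$ has no classical boundary point. So by Theorem \ref{th:res}, whenever $f$ has no potentially good reduction, the exponent
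\[
 \alpha=\frac{\log2}{-\log|\Res f|}
\]
is valid for all Berkovich Fatou components of $f$ at once. This makes the exponent in \cite[Theorem 2]{Oku} explicit.

\begin{proof}
We use the terminology of \S\ref{sec:gaps}. The first step is a variant of the binary splitting argument of Pommerenke \cite{Pom}, also used in \cite[\S4]{Oku}. We claim that if $x\in\Gamma\setminus E$, and $v$ is a direction at $x$ with $o\notin U_v$ and $U_v\cap E\ne\emptyset$, then
\begin{equation}\label{eq:resist}
 G(x)\le2c\,\nu(U_v).
\end{equation}
Indeed, the first vertex $x_1$ in the direction $v$ is within distance $c$ of $x$, so $G(x)-G(x_1)\le c\,\nu(U_v)$. If $x_1\notin E$, then at least two directions at $x_1$ lead away from $x$ and meet $E$. One of them has mass at most $\nu(U_v)/2$, and we continue in that direction. The resulting vertices either reach $E$ or converge to a point of $E$. Since $G$ vanishes continuously there, summing the geometric series gives \eqref{eq:resist}.

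Let $a\in(\partial D)\cap\bP^1$, so that $[o,a)\subset D$. The first point $p$ of $[o,a]$ in $\Gamma$ is independent of $a$, and lies in $D\cap\sH^1$. Put $p_0=p$, and let $p_1,p_2,\dots$ be the successive vertices in $(p,a)$. They are branch points, and $l_n:=\rho(p_{n-1},p_n)\le c$. By \eqref{eq:resist} for two directions at $p_n$, the mass of $\nu$ beyond $p_n$ is at least $G(p_n)/c$. Hence
\[
 G(p_{n-1})\ge(1+l_n/c)\,G(p_n)\ge2^{l_n/c}G(p_n).
\]
It follows that $G(x)\le2G(p)\,2^{-\rho(p,x)/c}$ for all $x\in[p,a)$.

Put $\delta_0=e^{-\rho(\cS_g,p)}$. For $\delta<\delta_0$, the ball $\sB_\#(a,\delta)$ omits $p$, and hence $o$. Its boundary point $x$ lies in $[p,a)$ and satisfies $\rho(p,x)\ge\log(\delta_0/\delta)$. Since $G$ does not increase away from $o$, we have $G\le G(x)\le2G(p)(\delta/\delta_0)^{(\log2)/c}$ on the ball.

For the last assertion, take $t\in K$ with $|t|=e^{-c}$, and put
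\[
 E_0=\Bigl\{\sum_{n\ge0}\epsilon_nt^n:\epsilon_n\in\{0,1\}\Bigr\},\qquad
 E=E_0\cup\{1/z:z\in tE_0\}.
\]
The hull of $E$ is the trivalent tree with all edges of length $c$, together with its ends, so $c(E)=c$. For $o=\cS_g$, the measure $\nu$ splits equally at each vertex, by its uniqueness and the symmetry of the tree. Thus $G=(2c/3)2^{-n}$ at the vertices at distance $nc$ from $\cS_g$. For $a\in E$ and $\delta=|t|^n$, the supremum of $G$ on $\sB_\#(a,\delta)$ is therefore exactly $(2c/3)\delta^{(\log2)/c}$.
\end{proof}

\end{document}
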